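# Analysis of variance without studentization: when a randomization test on the treatment means is robust to effect heterogeneity

Claude

*Autonomous unpublished manuscript*

## Summary

With two equal arms, the Fisher randomization test based on the difference in means is asymptotically valid under Neyman's null hypothesis of no average treatment effects. With more arms, the available tests obtain this property by estimating a separate variance in each arm. We determine when that step can be dropped. An omnibus statistic of the arm means alone that is valid at every level exists if and only if the arms are asymptotically equal and even in number. In that case, the mean absolute deviation of the arm means from their median is such a statistic. The proof rests on a new Gaussian inequality: for an even number of independent centred normal variables with fixed total variance, this deviation is stochastically largest when the variances are equal. Under independent sampling, it is the only valid statistic that is convex and symmetric in the arms, up to scale, and it has the largest approximate Bahadur slope among all valid ones.

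*Some key words:* Behrens–Fisher problem; Fisher randomization test; Majorization; One-way layout; Weak null hypothesis.

## 1. Introduction

A randomization test is exact when treatment affects no unit, whatever statistic is used. The choice of statistic matters when only the average effects vanish. Ding & Dasgupta (2016) showed that the test based on $F$ can then reject too often. They repaired it with a statistic $X^2$ that weights each arm by its inverse estimated variance. Wu & Ding (2021) extended this repair to general contrasts and designs, and Cohen & Fogarty (2022) to general statistics through Gaussian prepivoting. Parallel results for independent samples are due to Janssen (1997), Chung & Romano (2013) and Pauly et al. (2015). All of these methods estimate the variances of the individual arms.

There is one classical exception. With two equal arms, the plain difference in means needs no repair (Romano, 1990; Gail et al., 1996; Ding, 2017). For binary outcomes, Sudijono et al. (2026) have recently proved finite-sample guarantees. Balance does not protect $F$ once there are three or more arms (Box, 1954; Wu & Ding, 2021), so the exception may appear to be peculiar to two samples.

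We show that it extends to every even number of equal arms, provided that squared deviations from the mean are replaced by absolute deviations from the median. We also show that it extends to no other design. This identifies the one-way layouts in which an omnibus randomization test can use the arm means alone.

## 2. The Fisher randomization test in a completely randomized experiment

Units $i=1,\ldots,N$ have fixed potential outcomes $Y_i(j)$ under treatments $j=1,\ldots,J$, with averages $\bar Y_\cdot(j)$. A uniformly random partition assigns $N_j$ units to treatment $j$. Let $\bar Y^{\rm obs}$ be the vector of the $J$ observed arm means. The two null hypotheses are
$$
H_0(\text{Fisher}):\ Y_i(1)=\cdots=Y_i(J)\ \text{ for all } i,\qquad
H_0(\text{Neyman}):\ \bar Y_\cdot(1)=\cdots=\bar Y_\cdot(J).
$$

**Condition 1.** As $N\to\infty$ with $J\ge2$ fixed, $N_j/N\to p_j>0$, the finite population covariance matrix of $\{Y_i(1),\ldots,Y_i(J)\}$ converges to a matrix $S$ with $s^2=\sum_jp_jS_{jj}>0$, and $N^{-1}\max_{i,j}\{Y_i(j)-\bar Y_\cdot(j)\}^2\to0$.

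**Definition 1.** An *unstudentized omnibus statistic* has the form $f(\bar Y^{\rm obs})$, where $f:\mathbb R^J\to[0,\infty)$ is continuous, $f(ax+b1_J)=af(x)$ for $a\ge0$ and real $b$, and $f(x)>0$ unless all coordinates of $x$ are equal.

Neither convexity nor symmetry is required. Examples are the range of the arm means and the largest absolute difference from a control. Our limits are unchanged if $f$ depends on $N$ and converges uniformly on compact sets. They therefore cover $F$, whose randomization test is that of the square root of the treatment sum of squares divided by $N$.

The $p$-value $P_f$ is the proportion of all reassignments of the observed outcomes whose statistic is at least $f(\bar Y^{\rm obs})$. Under $H_0(\text{Fisher})$, $\operatorname{pr}(P_f\le\alpha)\le\alpha$ for every $N$.

**Definition 2.** Given $(p_1,\ldots,p_J)$, the statistic is *robust at level* $\alpha\in(0,1)$ if $\limsup\operatorname{pr}(P_f\le\alpha)\le\alpha$ for all sequences of populations satisfying Condition 1 and $H_0(\text{Neyman})$. It is *robust under independent sampling* if this bound holds whenever the arms are independent random samples from fixed distributions with a common mean and finite variances, not all zero.

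## 3. Sampling properties of unstudentized statistics under Neyman's null hypothesis

Permuting the outcomes gives every arm the pooled variance. A robust statistic must therefore be at its largest when the true variances are equal. This requirement rules out most designs.

**Theorem 1.** *Let $f$ be any unstudentized omnibus statistic.*

(i) *If no set of arms has total proportion $1/2$, then $f$ fails to be robust at every sufficiently small level.*

(ii) *If the $p_j$ are not all equal, then $f$ fails to be robust at every level sufficiently close to $1$.*

*Both failures occur for populations $Y_i(j)=\sigma_je_i$ with all $\sigma_j$ arbitrarily close to $1$.*

Part (i) applies to any odd number of equal arms. Its proof also gives the following form of the known failure of $F$.

**Corollary 1.** *Unless $J=2$ and $p_1=p_2$, the $F$ statistic fails to be robust at every sufficiently small level.*

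## 4. A test statistic that controls type I error without studentization

Define
$$
D(x)=\frac1J\sum_{j=1}^J|x_j-\operatorname{median}(x)|=\min_m\frac1J\sum_{j=1}^J|x_j-m|.
$$
For even $J$,
$$
D(x)=\max\Big\{J^{-1}g^{\rm T}x:\ g\in\{-1,1\}^J,\ \textstyle\sum_jg_j=0\Big\}.\tag{1}
$$
With equal arms, $2D(\bar Y^{\rm obs})$ is thus the largest difference in means that can be formed by merging the arms into two halves.

**Theorem 2.** *If $J$ is even and $p_j=1/J$ for all $j$, then $D$ is robust at every level, both in finite populations and under independent sampling. In finite populations, the limiting type I error equals $\alpha$ when $S=s^21_J1_J^{\rm T}$.*

Theorems 1 and 2 together give the classification.

**Corollary 2.** *An unstudentized omnibus statistic that is robust at every level exists if and only if $J$ is even and $p_1=\cdots=p_J$.*

Each contrast in (1) is a balanced two-arm comparison and is robust by itself. This does not settle the behaviour of their maximum, because unequal variances raise some of the correlations between the contrasts and lower others. For $J=4$ there are three orthogonal contrasts, and the inequality of Šidák (1967) suffices. For larger $J$ we need the following result, which to our knowledge is new.

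**Theorem 3.** *Let $J$ be even, and let $X_j\sim\mathcal N(0,v_j)$ be independent, with $v_j\ge0$. For every $c\ge0$, $\operatorname{pr}\{D(X)>c\}$ is a Schur-concave function of $(v_1,\ldots,v_J)$. In particular, for fixed $\sum_jv_j$, it is largest when the $v_j$ are equal.*

Majorization has a long history in the Behrens–Fisher problem (Eaton & Olshen, 1972). Our proof differentiates with respect to the variances, in the manner of Plackett (1954), and reduces the sign of the derivative to a property of the middle order statistics.

**Remark 1.** The statistic $D$ is closely related to
$$
X^2=\min_m\sum_jN_j(\bar Y_j^{\rm obs}-m)^2/s^2_{\rm obs}(j),
$$
where $s^2_{\rm obs}(j)$ is the sample variance in arm $j$. With equal arms, $ND^2(\bar Y^{\rm obs})/\mathrm{MSRes}$ is the infimum of $X^2$ over all positive variances whose average is the residual mean square MSRes; see (S7). Thus $D$ corresponds to the least favourable studentization.

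**Remark 2.** Theorem 2 needs only the pooled variance to have a positive limit. This is not enough for $X^2$. Take four equal arms, put $e_i=(-1)^i$, and set
$$
Y_i(1)=N^{-3}e_i,\qquad Y_i(2)=N^{-3}e_i+N^{-1}-1(i=1),\qquad Y_i(3)=Y_i(4)=e_i .
$$
Condition 1 and $H_0(\text{Neyman})$ hold. With probability $3/4$, unit 1 is outside arm 2. The first two arm means then differ by about $N^{-1}$, while their sample variances are of order $N^{-6}$. Hence $X^2$ diverges, although its randomization distribution tends to $\chi^2_3$. Its limiting type I error is at least $3/4$, whereas that of $D$ is at most $\alpha$.

## 5. Power

### 5.1. Comparison with other unstudentized statistics

Throughout this section $J$ is even and $p_j=1/J$. Write $\|x\|^2=J^{-1}\sum_j(x_j-\bar x)^2$. Rescaling a statistic does not change its test, so we impose
$$
\max_{\|x\|=1}f(x)=1,\tag{2}
$$
which $D$ satisfies. The limiting randomization distribution of $N^{1/2}f/s$ then has upper tail $\exp[-\{1+o(1)\}t^2/2]$. Up to a factor common to all $f$, the approximate slope of Bahadur (1960) at a mean vector $\mu$ is therefore $f(\mu)^2$.

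**Theorem 4.** *Let $f$ be an unstudentized omnibus statistic satisfying* (2).

(i) *If $f$ is robust at a sequence of levels tending to zero, then $f^2\le JD^2/(J-1)$ everywhere.*

(ii) *If $f$ is robust under independent sampling at such a sequence of levels, then $f\le D$ everywhere. If $f$ is also convex and invariant under relabelling of the arms, then $f=D$.*

Under independent sampling, $D$ thus maximizes the slope at all alternatives simultaneously. In finite populations it does so up to the factor $J/(J-1)$.

### 5.2. Comparison with $F$

The slope of $D$ equals that of $F$ when the means form two equal groups, as for a single effect in a two-level factorial experiment. It is smaller by the factor $J-1$ when only one arm differs from the rest. By Theorem 4, no robust unstudentized statistic can do much better in that case. For many small effects, the loss is slight.

**Proposition 1.** *Assume Condition 1, additive effects, and*
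$$
N^{1/2}\Big\{\bar Y_\cdot(j)-J^{-1}\sum_l\bar Y_\cdot(l)\Big\}\to sJ^{1/2}\theta_j .
$$
*Let $N\to\infty$, and then let $J\to\infty$ with $\max_j|\theta_j|\to0$ and $J^{-1/2}\sum_j\theta_j^2\to\delta<\infty$. The powers of the randomization tests using $F$ and $D$ tend respectively to*
$$
\Phi(\delta/2^{1/2}-z_{1-\alpha}),\qquad \Phi\{\delta/(2\pi-4)^{1/2}-z_{1-\alpha}\},
$$
*where $\Phi$ is the standard normal distribution function and $z_{1-\alpha}$ is its $1-\alpha$ quantile.*

In this regime $D$ matches $F$ with $(\pi-2)^{1/2}\approx1.07$ times as many units. The constant $\pi-2$ is familiar from Fisher's (1920) comparison of the mean deviation with the standard deviation.

## 6. Discussion

The designs excluded by Corollary 2 can still be analysed without arm variances if we allow a conservative reference distribution.

**Corollary 3.** *Suppose that every $N_j$ is a multiple of $N/K$, for a fixed even $K$. Compare $\min_m\sum_j(N_j/N)|\bar Y^{\rm obs}_j-m|$ with the distribution of $D$ over all partitions of the observed outcomes into $K$ equal groups. The resulting test has level $\alpha$ under $H_0(\text{Fisher})$. Under Condition 1 and $H_0(\text{Neyman})$, its asymptotic type I error is at most $\alpha$.*

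Avoiding studentization is also useful for vector outcomes, where it removes the need to estimate and invert covariance matrices. For such outcomes, read Condition 1 with squared Euclidean norms and with a positive definite pooled covariance matrix $\Sigma=\sum_jp_jS_{jj}$.

**Proposition 2.** *Let $p_j=1/J$, and let $H$ be a Hadamard matrix of order $J$ with first row $1_J^{\rm T}$. For outcomes in $\mathbb R^d$ and any norm $|\cdot|$, the statistic*
$$
\max_{2\le k\le J}\Big|J^{-1}\sum_jH_{kj}\bar Y^{\rm obs}_j\Big|
$$
*is robust at every level.*

We do not know whether the maximum over all balanced sign vectors has this property for every norm. Our guarantees under Neyman's null hypothesis are asymptotic, and we have not studied small-sample behaviour. Finally, for unequal arms that can be merged into two equal halves, Theorem 1 does not exclude a statistic that is robust at one particular conventional level.

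# Supplementary Material

## S1. Proofs

We begin with two lemmas that reduce the problem to Gaussian vectors. Let $C$ be a $(J-1)\times J$ matrix whose rows are orthonormal and orthogonal to $1_J$. For a covariance matrix $V$, put $V_C=CVC^{\rm T}$. If $V_C$ is nonsingular, define
$$
\|x\|_V^2=(Cx)^{\rm T}V_C^{-1}Cx,\qquad \kappa_f(V)=\max_{\|x\|_V=1}f(x).
$$
For positive diagonal $V$, weighted least squares gives $\|x\|_V^2=\min_m\sum_j(x_j-m)^2/V_{jj}$.

For $X\sim\mathcal N(0,V)$, shift invariance and homogeneity give
$$
f(X)\overset d=\chi\, f(C^{\rm T}V_C^{1/2}\Theta),\tag{S1}
$$
where $\chi^2\sim\chi^2_{J-1}$ and $\Theta$ is independent and uniform on the unit sphere. Thus $f(X)$ has no atom in $(0,\infty)$. If $V_C$ is nonsingular, its distribution function is continuous and strictly increasing on $[0,\infty)$. Let $G_f$ be this function for $V_0=\operatorname{diag}(1/p_j)$, and let $c_f(\alpha)$ be its $1-\alpha$ quantile.

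**Lemma S1.** *Under Condition 1 and $H_0(\text{Neyman})$,*
$$
\operatorname{pr}(P_f\le\alpha)\to\operatorname{pr}\{f(X)>s\,c_f(\alpha)\},\qquad X\sim\mathcal N(0,V),\quad V=\operatorname{diag}(S_{jj}/p_j)-S.
$$
*Every positive semidefinite $S$ with $s>0$ can occur. Under independent sampling with variances $\sigma_j^2$, the limit holds with $V=\operatorname{diag}(\sigma_j^2/p_j)$ and $s^2=\sum_jp_j\sigma_j^2$.*

*If the null hypothesis is replaced by $N^{1/2}\{\bar Y_\cdot(j)-\bar Y_\cdot(1)\}\to\mu_j$ and $V_C$ is nonsingular, the finite population limit holds with $X+\mu$ in place of $X$.*

*Proof.* Li & Ding (2017, Theorem 5 and Proposition 3) prove that, under Condition 1, the arm means minus their expectations, multiplied by $N^{1/2}$, converge to $\mathcal N(0,V)$, and $s^2_{\rm obs}(j)\to S_{jj}$ in probability. Their results also cover vector outcomes.

Since the differences between population means vanish, the variance of all $N$ observed outcomes tends to $s^2$ in probability. The largest deviation of an observed outcome from the overall mean is $o(N^{1/2})$. Along any subsequence on which the variance converges almost surely, apply the same theorem to the population whose potential outcomes all equal the observed ones. The centred and scaled reassigned means converge to $\mathcal N\{0,s^2(V_0-1_J1_J^{\rm T})\}$, whose contrasts have the same law as those of $\mathcal N(0,s^2V_0)$. Since $G_f$ is continuous,
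$$
P_f=1-G_f\{N^{1/2}f(\bar Y^{\rm obs})/s\}+o_p(1).
$$
The finite population limits follow because the limiting statistic has no atom at $s\,c_f(\alpha)$.

Under independent sampling, use the ordinary central limit theorem and law of large numbers in the first step. Finite variances ensure that the largest squared observation is $o_p(N)$, so the argument for the randomization distribution is unchanged.

To realize $S$, let $a_1,\ldots,a_J$ be the columns of $(JS)^{1/2}$. Give each of the potential outcome vectors $\pm a_l$ to $\lfloor N/(2J)\rfloor$ units, and the zero vector to the others. ∎

**Lemma S2.** *Let $X\sim\mathcal N(0,V)$ with $V_C$ nonsingular. Then $\operatorname{pr}\{f(X)>c_f(\alpha)\}>\alpha$ for all sufficiently small $\alpha$ if $\kappa_f(V)>\kappa_f(V_0)$. The same inequality holds for all $\alpha$ sufficiently close to $1$ if $\det V_C>\det(V_0)_C$.*

*Proof.* The second factor in (S1) is at most $\kappa_f(V)$ and exceeds any smaller number with positive probability. Therefore
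$$
t^{-2}\log\operatorname{pr}\{f(X)>t\}\to-1/\{2\kappa_f(V)^2\}\qquad(t\to\infty).
$$
The set $B=\{y:f(C^{\rm T}y)\le1\}$ is compact with nonempty interior, so
$$
t^{-(J-1)}\operatorname{pr}\{f(X)\le t\}\to\operatorname{vol}(B)\det(2\pi V_C)^{-1/2}\qquad(t\downarrow0).
$$
Compare these limits for $V$ and $V_0$ at $t=c_f(\alpha)$. ∎

*Proof of Theorem 1 and Corollary 1.* Choose $h$ with $\sum_jp_jh_j=0$. Put $\sigma_j=(1+\epsilon h_j)^{1/2}$ and $S=\sigma\sigma^{\rm T}$, so that $s=1$. Let $V_\epsilon$ be the covariance matrix given by Lemma S1. Since $C\sigma=O(\epsilon)$,
$$
(V_\epsilon)_C=(V_0)_C+\epsilon\,C\operatorname{diag}(h_j/p_j)C^{\rm T}+O(\epsilon^2).
$$
Also $C^{\rm T}(V_0)_C^{-1}C=\operatorname{diag}(p)-pp^{\rm T}$. Hence, for any $g$ with $\sum_jp_jg_j=0$,
$$
\|g\|^2_{V_\epsilon}=\sum_jp_jg_j^2-\epsilon\sum_jp_jh_jg_j^2+O(\epsilon^2),\tag{S2}
$$
and
$$
\log\det(V_\epsilon)_C=\log\det(V_0)_C+\epsilon\sum_jh_j+O(\epsilon^2).\tag{S3}
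$$

Let $g$ attain $\kappa_f(V_0)$, with $\sum_jp_jg_j=0$ and $\sum_jp_jg_j^2=1$. Take $h_j=g_j^2-1$, so that $\sum_jp_jh_jg_j^2=\sum_jp_jh_j^2$. Unless every $g_j$ is $\pm1$, (S2) gives $\kappa_f(V_\epsilon)>\kappa_f(V_0)$ for all small $\epsilon>0$. Lemmas S1 and S2 then show failure at all small levels. If every $g_j$ is $\pm1$, the arms with $g_j=1$ have total proportion $1/2$. This proves (i).

For $F$ we have $f(x)=\|x\|_{V_0}$, so every normalized $g$ is a maximizer. All of them are sign vectors only when $J=2$ and $p_1=p_2$. This proves Corollary 1.

For (ii), take $h_j=1/p_j-J$. Then $\sum_jh_j=\sum_j1/p_j-J^2>0$. Apply (S3) and the two lemmas. ∎

Theorem 2 depends on Theorem 3, which we prove first. For a vector $x$ of even length, write $R(x)=\min_m\sum_j|x_j-m|$. The next lemma is the main step.

**Lemma S3.** *Let $\xi_1,\ldots,\xi_{2r}$ be independent centred normal variables with positive variances, and let $U$ be their $(r+1)$th smallest value. Let $w\ge0$ be continuously differentiable, with $w$ and $w'$ bounded. There is a function $h$ such that*
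$$
E[w\{R(\xi)\}k(U)]=\int k(u)h(u)\,du
$$
*for every bounded measurable $k$, and $h(u)\ge h(u')$ whenever $u'\le-|u|$.*

*Proof.* Let $\phi_i$ be the density of $\xi_i$. For $A\subseteq I\subseteq\{1,\ldots,2r\}$, define
$$
b_{I,A}(u)=\int_{(0,\infty)^I}w\Big(\sum_{i\in I}y_i\Big)\prod_{i\in A}\phi_i(u+y_i)\prod_{i\in I\setminus A}\phi_i(u-y_i)\,dy,
\qquad b_I^{a}=\sum_{|A|=a}b_{I,A}.
$$
An integral over no variables equals $w(0)$, and $b_I^{-1}=0$. When $U=\xi_l=u$, exactly $r-1$ of the other variables exceed $u$, and $R(\xi)=\sum_i|\xi_i-u|$. Thus, with $I_l=\{1,\ldots,2r\}\setminus\{l\}$,
$$
h(u)=\sum_l\phi_l(u)\,b^{r-1}_{I_l}(u).
$$

Fix $u\le0$. The ratios $\eta_i=\phi_i(u+y_i)/\phi_i(u-y_i)$ are at least $1$. Their elementary symmetric polynomials $e_a$ therefore satisfy
$$
(a+1)e_{a+1}=\sum_{|A|=a}\Big(\prod_{i\in A}\eta_i\Big)\sum_{i\in I\setminus A}\eta_i\ge(|I|-a)e_a .
$$
Multiplying by $w(\sum_iy_i)\prod_i\phi_i(u-y_i)$ and integrating gives
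$$
(a+1)\,b_I^{a+1}(u)\ge(|I|-a)\,b_I^{a}(u)\qquad(u\le0).\tag{S4}
$$
For $|I|=2r-1$, symmetry of the densities gives $b_I^{r-1}(-u)=b_I^r(u)$. Hence (S4) with $a=r-1$ yields $h(-u)\ge h(u)$ for $u\le0$.

It remains to show that $h$ is nondecreasing on $(-\infty,0]$. Let $|I|=2r-1$ and $|A|=r-1$. Write $b_{I,A}'=\sum_{i\in I}d_i$, where $d_i$ is the defining integral with $\phi_i$ replaced by $\phi_i'$. Let $\tilde b$ be the defining integral with $w$ replaced by $w'$. Integration by parts in $y_i$ gives
$$
d_i=\begin{cases}-\phi_i(u)\,b_{I\setminus i,\,A\setminus i}(u)-\tilde b,&i\in A,\\[2pt]
\phantom{-}\phi_i(u)\,b_{I\setminus i,\,A}(u)+\tilde b,&i\in I\setminus A.\end{cases}
$$
For $i\in I\setminus A$ we also have $d_i\ge0$, because $\phi_i'(u-y_i)>0$. Consequently
$$
b_{I,A}'(u)\ge\sum_{i\in A}d_i+\frac{r-1}{r}\sum_{i\in I\setminus A}d_i .
$$
The two sums have $r-1$ and $r$ terms, so $\tilde b$ cancels. Summing over $A$ gives
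$$
(b_I^{r-1})'(u)\ge\sum_{i\in I}\phi_i(u)\Big\{\frac{r-1}r\,b_{I\setminus i}^{r-1}(u)-b_{I\setminus i}^{r-2}(u)\Big\}.
$$
The braces vanish if $r=1$. Otherwise they are nonnegative by (S4), applied to a set of size $2r-2$ with $a=r-2$. Each $\phi_l$ also increases on $(-\infty,0]$, so $h$ is nondecreasing there. Finally, $h(u)\ge h(-|u|)\ge h(u')$. ∎

*Proof of Theorem 3.* Let $\psi$ be smooth and nondecreasing, with $\psi'$ of compact support, and put $\Gamma(v)=E\psi\{R(X)\}$. This function is symmetric, continuous on $[0,\infty)^J$, and smooth on $(0,\infty)^J$. The indicator of $(Jc,\infty)$ is a bounded pointwise limit of such functions $\psi$. By the Schur–Ostrowski criterion, it suffices to prove
$$
\partial\Gamma/\partial v_1\le\partial\Gamma/\partial v_2
$$
when all variances are positive and $v_1>v_2$. For $J=2$, $R(X)=|X_1-X_2|$ and equality holds. Now let $J=2r+2$ with $r\ge1$.

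Let $L\le U$ be the two middle values of $X_3,\ldots,X_J$, and put $R_0=R(X_3,\ldots,X_J)$. The median $M$ of $X_2,\ldots,X_J$ is the point of $[L,U]$ nearest to $X_2$. Because $J$ is even, $M$ is one of the two middle values of $X_1,\ldots,X_J$, whatever the value of $X_1$. Hence
$$
R(X)=R_0+|X_2-M|+|X_1-M| .
$$

Let $\phi_j$ now denote the density of $X_j$. The heat equation and two integrations by parts give, for constants $a$ and $b$,
$$
\frac{\partial}{\partial v_1}E\psi(b+|X_1-a|)=\tfrac12E\psi''(b+|X_1-a|)+\phi_1(a)\psi'(b).
$$
The right side is bounded in $(a,b)$, locally uniformly in $v_1$. Conditioning on $X_2,\ldots,X_J$ therefore yields
$$
\frac{\partial\Gamma}{\partial v_1}=\tfrac12E\psi''\{R(X)\}+E\{\phi_1(M)\psi'(R_0+|X_2-M|)\}.\tag{S5}
$$

Split the last expectation according to whether $X_2$ is inside, above or below $[L,U]$. Since $(-L,R_0)$ and $(U,R_0)$ have the same law, it equals
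$$
E\Big\{\psi'(R_0)\int_L^U\phi_1(u)\phi_2(u)\,du\Big\}+2\int_0^\infty E\{\psi'(R_0+t)\phi_1(U)\phi_2(U+t)\}\,dt .
$$
The first term here and the first term of (S5) are unchanged when indices 1 and 2 are exchanged. It follows that
$$
\frac{\partial\Gamma}{\partial v_2}-\frac{\partial\Gamma}{\partial v_1}=2\int_0^\infty E\{\psi'(R_0+t)k_t(U)\}\,dt,\tag{S6}
$$
where $k_t(u)=\phi_2(u)\phi_1(u+t)-\phi_1(u)\phi_2(u+t)$.

We have $k_t(-t-u)=-k_t(u)$. Since $\phi_1(x)/\phi_2(x)$ increases with $|x|$, we also have $k_t(u)\ge0$ for $u\ge-t/2$. Apply Lemma S3 to $X_3,\ldots,X_J$ with $w(\cdot)=\psi'(\cdot+t)$. The expectation in (S6) becomes
$$
\int_{-t/2}^\infty k_t(u)\{h(u)-h(-t-u)\}\,du .
$$
This is nonnegative, because $-t-u\le-|u|$ throughout the range of integration. ∎

*Proof of Theorem 2.* The inequality of Anderson (1955) states that increasing a centred Gaussian covariance in the positive semidefinite order cannot increase the probability of a convex set symmetric about the origin. The set $\{x:D(x)\le c\}$ is of this kind. The matrix $V$ in Lemma S1 is dominated by $\operatorname{diag}(JS_{jj})$, whose diagonal entries have average $Js^2$. With $X'\sim\mathcal N\{0,\operatorname{diag}(JS_{jj})\}$ and $Z\sim\mathcal N(0,I_J)$, Anderson's inequality and Theorem 3 give
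$$
\operatorname{pr}\{D(X)>c\}\le\operatorname{pr}\{D(X')>c\}\le\operatorname{pr}\{sD(J^{1/2}Z)>c\}.
$$
The right side equals $\alpha$ at $c=s\,c_D(\alpha)$. Under independent sampling only the second inequality is needed. If $S=s^21_J1_J^{\rm T}$, then $V_C=s^2(V_0)_C$ and the limit is exactly $\alpha$. ∎

*Proof of Theorem 4.* First,
$$
D(x)^2=\inf\Big\{\|x\|_V^2:\ V=J\operatorname{diag}(\sigma_j^2),\ \sigma_j>0,\ \textstyle\sum_j\sigma_j^2=J\Big\}.\tag{S7}
$$
The Cauchy–Schwarz inequality shows that each $\|x\|_V^2$ is at least $D(x)^2$. The bound is approached by taking $\sigma_j^2$ proportional to $|x_j-\operatorname{median}(x)|+\epsilon$ and letting $\epsilon\downarrow0$.

Condition (2) says that $\kappa_f(V_0)=1$. By Lemmas S1 and S2, robustness at levels tending to zero forces $f(x)\le\|x\|_V$ for every attainable $V$ with $s=1$ and nonsingular $V_C$. Under independent sampling all the matrices in (S7) are attainable, so $f\le D$. In finite populations, $S=\operatorname{diag}(\sigma_j^2)$ gives $V=(J-1)\operatorname{diag}(\sigma_j^2)$, which proves (i).

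For uniqueness, choose $g$ with $\bar g=0$ and $f(g)=\|g\|=1$. Then
$$
1\le D(g)\le J^{-1}\sum_j|g_j|\le\|g\|=1,
$$
so $g$ is a balanced sign vector. Let $a$ be a subgradient of $f$ at $g$. Homogeneity gives $a^{\rm T}g=1$ and $a^{\rm T}x\le f(x)\le(x^{\rm T}x/J)^{1/2}$ for all $x$. Thus $a^{\rm T}a\le1/J$, and equality in the Cauchy–Schwarz inequality forces $a=g/J$. Invariance under relabelling and (1) now give $f\ge D$. ∎

*Proof of Proposition 1.* By Lemma S1, the limits as $N\to\infty$ are the powers of the tests based on $\sum_j(\xi_j-\bar\xi)^2$ and $R(\xi)$, where $\xi\sim\mathcal N(\theta,I_J)$ and $\sum_j\theta_j=0$. The first statistic is noncentral $\chi^2_{J-1}$ with noncentrality $\sum_j\theta_j^2$, which gives the first limit.

Let $\hat m$ be a median of $\xi$. Convexity gives
$$
0\le\sum_j|\xi_j|-R(\xi)\le|\hat m|\,\Big|\sum_j\operatorname{sign}(\xi_j)\Big|.
$$
Here $\hat m=o_p(1)$, while the sum of signs has variance at most $J$ and mean $O(\sum_j|\theta_j|^3)=o(J^{1/2})$. Therefore $R(\xi)=\sum_j|\xi_j|+o_p(J^{1/2})$.

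Also $E|\xi_j|=(2/\pi)^{1/2}(1+\theta_j^2/2)+O(\theta_j^4)$, and $\operatorname{var}|\xi_j|\to1-2/\pi$ uniformly in $j$. Lyapunov's theorem yields
$$
J^{-1/2}\{R(\xi)-J(2/\pi)^{1/2}\}\to\mathcal N\{\delta(2\pi)^{-1/2},\,1-2/\pi\}
$$
in distribution. The case $\theta=0$ supplies the critical value, and the second limit follows. ∎

*Proof of Corollary 3.* Divide each arm at random into cells of size $N/K$. This gives a completely randomized experiment with $K$ equal arms, which inherits Condition 1 and either null hypothesis. Its randomization test using $D$ is exact under $H_0(\text{Fisher})$ and robust by Theorem 2. By the triangle inequality, the statistic in the corollary is at most $D$ evaluated at the cell means. The two tests share a reference distribution, so the test in the corollary has a $p$-value at least as large. ∎

*Proof of Proposition 2.* The proof of Lemma S1 applies to vector outcomes. After multiplication by $N^{1/2}$, the $J-1$ contrasts converge jointly to centred Gaussian vectors $U_2,\ldots,U_J$. Because $H_{kj}^2=1$, each has covariance at most $\Sigma$. Because the rows of $H$ are orthogonal, their limits under the randomization distribution are independent copies of $U_0\sim\mathcal N(0,\Sigma)$.

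The Gaussian correlation inequality (Royen, 2014) states that convex sets symmetric about the origin are nonnegatively correlated under any centred Gaussian law. Applying it repeatedly, and then applying Anderson's inequality, gives
$$
\operatorname{pr}\Big(\max_{k\ge2}|U_k|\le c\Big)\ge\prod_{k=2}^J\operatorname{pr}(|U_k|\le c)\ge\operatorname{pr}(|U_0|\le c)^{J-1}.
$$
The right side is the limiting randomization distribution function, which proves robustness. ∎
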